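# Long range frustration in finite connectivity spin glasses begins at the satisfiability threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground states of a spin glass are long range frustrated if a positive fraction of all pairs of spin values can be realized separately but not together. Zhou's mean field theory placed the onset of this phenomenon at clause density $4.4588$ for random $2$-SAT and $4.1897$ for random $3$-SAT. We locate the onset rigorously, for the full set of ground states.

For every $K\ge2$, long range frustration is absent below the satisfiability threshold $\alpha_c(K)$ and present at every density above it. Throughout the unsatisfiable phase the fraction of frozen variables is not self-averaging, and every replica symmetric solution has an energy strictly below the true one. For $K=2$ we also find the critical exponent: the order parameter is of order $\alpha-1$.

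In the $\pm J$ Viana–Bray model, long range frustration begins at mean degree $1$. The predicted non-frustrated spin glass phase does not exist at zero temperature.

## I. Introduction

A variable of a spin glass is frozen if it has the same value in all ground states. The zero-temperature cavity method assumes that distant unfrozen variables can be set independently. Zhou [1,2] pointed out that this can fail, because fixing one unfrozen variable may freeze a positive fraction of the others. He called this long range frustration and measured it by an order parameter $R$.

For random $2$-SAT with $N$ variables and $\alpha N$ clauses, Ref. [1] predicted $R=0$ up to $\alpha_R(2)=4.4588$, far beyond the satisfiability threshold $\alpha_c(2)=1$. In the intermediate range it predicted a single macroscopic state whose energy is given exactly by the replica symmetric (RS) formula. It made the same prediction for the Viana–Bray model [3]. For $3$-SAT it found $\alpha_R(3)=4.1897$, but conjectured that a correct theory would give an onset at $\alpha_c(3)$. Frustration inside the states of the one-step replica symmetry breaking solution was later studied by population dynamics [4].

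The thresholds themselves are now known. The case $K=2$ is classical [5], and Ref. [6] bounds the energy just above it. Ding, Sly and Sun [7] treated large $K$. Carenini [8] proved that a threshold exists for all $K$. Panchenko [9] characterized it, and the ground-state energy, by the Mézard–Parisi formula. Achlioptas and Vorobyev [10] identified it with the survey propagation value, so that $\alpha_c(3)=4.26678\ldots$. These results do not describe the correlations among ground states. To our knowledge, the onset of long range frustration has not been determined rigorously for any $K$.

We prove that $\alpha_R(K)=\alpha_c(K)$ for all $K\ge2$. The argument has three steps. Without frustration, the energy costs of distant perturbations must add up. If they add up, the energy cannot exceed an RS value. But in the unsatisfiable phase it exceeds every RS value.

Each step has antecedents. The first uses stochastic stability in the spirit of Aizenman and Contucci [11]. The second is a zero-temperature counterpart of the work of Coja-Oghlan and Perkins [12], who derive the cavity equations from pairwise decorrelation. The third makes rigorous an instability of a kind familiar in physics [13–15]. It perturbs the interpolation bound [16], as Toninelli [17] and Bartha, Sun and Zhang [18] did for other models.

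Section II defines the models and states the results. Section III proves two opposing bounds on the energy. They are applied to $K$-SAT in Sec. IV and to the Viana–Bray model in Sec. V. Section VI discusses what remains open.

## II. Spin glass models and the frustration order parameter

A literal $\ell=(i,s)$ is true in $\sigma\in\{\pm1\}^N$ if $\sigma_i=s$. A clause is violated when all its literals are false. A bond $(i,j,J)$, with $J=\pm1$, is violated when $\sigma_i\sigma_j\ne J$.

A random $K$-SAT formula $F$ has $\mathrm{Poi}(\alpha N)$ independent uniform clauses, each on $K$ distinct variables. A Viana–Bray system has $\mathrm{Poi}(cN/2)$ independent uniform bonds. Clauses and bonds are both called constraints. We write $F=F_0,F_1,F_2,\dots$ for the systems obtained by adding independent random constraints one at a time. If $S$ is a collection of literals, $F+S$ has them added as unit clauses.

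Let $H_F(\sigma)$ count the violated constraints, and put
$$U(F)=\min_\sigma H_F(\sigma),\qquad e=\liminf_{N\to\infty}\mathbb E\,U(F)/N .$$
One constraint changes $U$ by at most one, so $\operatorname{Var}U=O(N)$. "Whp" means with probability tending to one.

We use the following known fact. *There is a number $\alpha_c(K)$ such that $F$ is satisfiable whp for $\alpha<\alpha_c(K)$, and $e>0$ for $\alpha>\alpha_c(K)$.* For $K\ge3$ this is Theorem 1.1 of Ref. [9] or of Ref. [10]. For $K=2$ it holds with $\alpha_c=1$ [5,6].

A literal or constraint is **blocked** if no ground state satisfies it, and **allowed** otherwise. Let $B(F)$ be the set of blocked literals and $p(F)=|B(F)|/2N$. The fraction of unfrozen variables is $q_0=1-2p$.

Two literals are **frustrated** if both are allowed but no ground state makes both true. Let $r(\ell)$ be the fraction of literals frustrated with $\ell$. Imposing an allowed literal $\ell$ freezes exactly $2Nr(\ell)$ previously unfrozen variables. Define
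$$\varphi(F)=\frac1{2N}\sum_\ell r(\ell),\qquad R_\theta(F)=\frac1{2N}\#\{\ell:r(\ell)\ge\theta\}.$$
Here $R_\theta$ is the quantity $q_0R$ of Ref. [1], with "a macroscopic number of variables" read as "at least $2\theta N$". Since $\varphi-\theta\le R_\theta\le\varphi/\theta$, the two order parameters have the same onset.

**Theorem 1.** *Let $K\ge2$.*

*(a) If $\alpha<\alpha_c(K)$, then $\mathbb E\varphi\to0$.*

*(b) If $\alpha>\alpha_c(K)$, then $\liminf\mathbb E\varphi>0$ and $\liminf\operatorname{Var}p>0$.*

*(c) If $\alpha>\alpha_c(K)$, then for every $\delta>0$ there are $k$ and $\theta>0$ such that, for all large $N$,*
$$\mathbb P\Big(\max_{0\le j\le k}\varphi(F_j)\ge\theta\Big)\ge1-\delta .$$

The RS solution [1,13] is as follows. For $\eta\in[0,\frac12]$, let $m_\pm$ be independent Poisson variables of mean $\lambda=\frac{K\alpha}2\eta^{K-1}$. Put
$$T(\eta)=\mathbb P(m_+>m_-),\qquad e_{\rm RS}(\eta)=\mathbb E\min(m_+,m_-)-(K-1)\alpha\eta^K. \tag{1}$$
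A **fixed point** is a solution of $T(\eta)=\eta$. For the Viana–Bray model, Eq. (1) and Lemma 1 below are read with $K=2$ and $\alpha=c$.

**Theorem 2.** *For $\alpha>\alpha_c(K)$, and for the Viana–Bray model with $c>1$, we have $e>e_{\rm RS}(\eta)$ at every fixed point $\eta$.*

**Theorem 3.** *Let $K=2$ and $\alpha=1+\varepsilon$. There is $c_0>0$ such that, for every sufficiently small fixed $\varepsilon>0$ and all large $N$,*
$$c_0\varepsilon^2\le\mathbb E\varphi\le4\varepsilon^2,\qquad c_0\varepsilon\le\mathbb E R_{c_0\varepsilon}\le2\varepsilon .$$

The Viana–Bray model is symmetric under a global spin flip, so we use bonds in place of literals. For this model, $\varphi$ is the probability, given $F$, that two independent random bonds are both allowed but are not satisfied together in any ground state.

**Theorem 4.** *In the Viana–Bray model, $\mathbb E\varphi\to0$ for $c<1$. For $c>1$, $\liminf\mathbb E\varphi>0$ and the conclusion of Theorem 1(c) holds.*

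## III. Two bounds on the ground-state energy

### A. The replica symmetric energy is never attained

The following lemma is a case of the one-step interpolation bound [9,16]. We include a proof that covers both models.

**Lemma 1.** *Let $y>0$, $\zeta\in(0,1]$ and $w\in[0,\frac12]$. Let $d_\pm$ be independent Poisson variables of mean $\frac{K\alpha}2w^{K-1}$. Given these, let $m_\pm\sim\mathrm{Bin}(d_\pm,\zeta^{K-1})$ be independent, and let $\mathbb E'$ denote the conditional expectation. Then*
$$e\ge\Psi:=-\frac1y\mathbb E\ln\mathbb E'e^{-y\min(m_+,m_-)}+\frac{(K-1)\alpha w^K}{y}\ln\big(1-\zeta^K(1-e^{-y})\big). \tag{2}$$

*Proof.* Let $\xi_1<\xi_2<\cdots$ be a Poisson process on $\mathbb R$ with intensity $ye^{y\xi}d\xi$. For independent copies $X_\gamma$ of a bounded variable $X$, the points $\xi_\gamma+X_\gamma$ form a translate of this process. Hence
$$\mathbb E\min_\gamma(\xi_\gamma+X_\gamma)=\mathbb E\xi_1-y^{-1}\ln\mathbb Ee^{-yX}. \tag{3}$$

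A *ghost literal* is a random function of $\gamma$. With probability $1-w$ it is always true. Otherwise it is active, and is false with probability $\zeta$, independently for each $\gamma$. For $t\in[0,1]$, give the pair $(\gamma,\sigma)$ the energy $\xi_\gamma$ plus the number of violations among:

- $\mathrm{Poi}(t\alpha N)$ ordinary clauses;
- $\mathrm{Poi}((1-t)K\alpha N)$ clauses with one ordinary literal and $K-1$ fresh ghosts;
- $\mathrm{Poi}(t(K-1)\alpha N)$ clauses with $K$ fresh ghosts.

Let $M(t)$ be the expected minimum energy. Let $\Omega_u$ be the finite set of pairs with energy within $u$ of the minimum. A new constraint raises the minimum by $\int_0^1\mathbf 1\{\text{it is violated throughout }\Omega_u\}\,du$.

Let $P_u$ and $Q_u$ be the probabilities that a fresh ordinary literal and a fresh ghost, respectively, are false throughout $\Omega_u$. By convexity of $x^K$,
$$M'(t)=\alpha N\,\mathbb E\int_0^1\big[P_u^K-KP_uQ_u^{K-1}+(K-1)Q_u^K\big]du+O(1)\ge-O(1).$$
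Now condition on the constraints and on which ghosts are active, and apply Eq. (3). Then $M(0)-\mathbb E\xi_1$ is $N$ times the first term of $\Psi$. Also $M(1)-\mathbb E\xi_1$ is $\mathbb EU$ minus $N$ times the second term. This proves Eq. (2) for clauses.

For bonds use ghost spins. With probability $1-2w$ a ghost spin is identically $0$. Otherwise it is active and picks a uniform sign. For each $\gamma$ independently, it equals that sign with probability $\zeta$, and $0$ otherwise. A bond is violated when $J$ times the product of its two spins is $-1$.

Take ordinary, mixed and ghost–ghost bonds with Poisson means $tcN/2$, $(1-t)cN$ and $tcN/2$. For $v\in\{\pm1\}^{\Omega_u}$, let $\mu(v)$ be the probability that a random spin times a random sign equals $v$ on $\Omega_u$. Define $\nu(v)$ likewise for a ghost spin. Then
$$M'(t)=\frac{cN}2\,\mathbb E\int_0^1\sum_v(\mu(v)-\nu(v))^2du+O(1).$$
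At $t=0$ each vertex has $\mathrm{Poi}(cw)$ active ghost bonds favoring each sign. At $t=1$ there are $\mathrm{Poi}(cw^2N)$ ghost–ghost bonds that can be violated, each with probability $\zeta^2$. Thus the endpoints give Eq. (2) with $K=2$, $\alpha=c$. ∎

*Proof of Theorem 2.* For $\eta=0$ we need $e>0$. For $K\ge3$ this is the known fact of Sec. II. For $K=2$ and for bonds, take $\zeta=1$ and small $w$, so that $\Psi=(\alpha^2-\alpha)w^2+O(w^3)>0$.

Now let $\eta>0$. Then $\eta=T(\eta)<\frac12$, so we may take $w=\eta/\zeta$ with $\zeta$ slightly below $1$. The unconditional law of $m_\pm$ is then that of Eq. (1). Under any tilt of $\mathbb E'$, the third cumulant of $\min(m_+,m_-)$ is at most $d_+^3$ in absolute value. So, as $y\to0$,
$$\Psi=e_{\rm RS}(\eta)+\frac y2\Big[(K-1)\alpha\eta^K(1-\zeta^K)-V\Big]+O(y^2), \tag{4}$$
where $V=\mathbb E\operatorname{Var}'\min(m_+,m_-)$.

Put $t=\zeta^{K-1}$, and let $m,m'$ be conditionally independent copies of $(m_+,m_-)$. In each coordinate they share a $\mathrm{Poi}(\lambda t)$ summand and have independent $\mathrm{Poi}(\lambda(1-t))$ summands. Let $\Gamma_g(t)=\mathbb Eg(m)g(m')$. Differentiating in the Poisson means gives
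$$\Gamma_g'=\lambda(\Gamma_{\partial_+g}+\Gamma_{\partial_-g}),$$
where $\partial_\pm$ are the forward differences.

Take $g=\min$, and write $h=m_+-m_-$ and $h^+=\max(h,0)$. Then
$$\Gamma_g'(1)=2\lambda\eta,\qquad \Gamma_g''(1)=2\lambda^2\,\mathbb P(h\in\{0,1\})=2\lambda\,\mathbb Eh^+ .$$
The last equality follows from the Poisson identity $\mathbb Eh^+=\lambda\mathbb P(h\ge0)-\lambda\mathbb P(h\ge2)$.

With $v=1-t$, and using $K\alpha\eta^K=2\lambda\eta$, we obtain
$$V=\Gamma_g(1)-\Gamma_g(t)=2\lambda\eta v-\lambda\,\mathbb Eh^+\,v^2+O(v^3),$$
$$(K-1)\alpha\eta^K(1-\zeta^K)=2\lambda\eta v-\frac{\lambda\eta}{K-1}v^2+O(v^3).$$
The bracket in Eq. (4) is therefore $\lambda\big(\mathbb Eh^+-\frac{\eta}{K-1}\big)v^2+O(v^3)$. Since $\mathbb Eh^+>\mathbb P(h>0)=\eta$, it is positive for small $v>0$. Fix such a $v$, and then take $y$ small. ∎

For $K=2$ the instability condition reads $\alpha[\mathbb P(h=0)+\mathbb P(h=1)]>1$, and it holds at every nonzero fixed point. The value $4.4588$ comes from the condition $\alpha\,\mathbb P(h=0)>1$, which omits the frozen variables that a perturbation can release.

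### B. Additive ground states are replica symmetric

In this subsection $F$ may also contain a fixed number $o(N)$ of independent random unit clauses. This does not change $e$, and it will be needed in Sec. V. We say that $X\to0$ *on* an event $G$ if $\mathbf 1_GX\to0$ in probability.

Let $x$ be a uniform variable. Its *arms* are the ordinary constraints containing it, and $F-x$ is $F$ without them. Given $x$ and $F-x$, the arms are independent and uniform. Their number is Poisson, with mean $K\alpha$ for clauses and $c$ for bonds.

**Lemma 2.** *In total variation, the law of $F_k$ is within $O(k/\sqrt N)$ of that of $F$, and the law of $F-x$ is within $o(1)$ of it.*

*Proof.* The first claim is the usual bound for a shifted Poisson law. For the second, $F-x$ has the law of $F$ conditioned on $x$ having no arms. Its density is $I/\mathbb EI$, where $I$ counts the variables without arms. Finally, $\mathbb EI=\Theta(N)$ and $\operatorname{Var}I=O(N)$. ∎

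**Lemma 3.** *Let $a(F)\in[0,1]$, and suppose that $a\to0$ on events of probability bounded away from zero. Along a subsequence there are $\tau_N\to0$ such that $G=\{a\le\tau_N\}$ satisfies $\mathbb P(G)\to\gamma>0$ and has the following property.*

*If $F',F''$ are coupled, both have law within $o(1)$ of that of $F$, and $a(F'')\to0$ on $\{F'\in G\}$, then $\mathbf 1_G(F')=\mathbf 1_G(F'')$ whp.*

*Proof.* Pass to a subsequence on which $a$ converges in law. The limit has an atom $\gamma>0$ at $0$. Choose $\tau_N\to0$ slowly enough that $\mathbb P(a\le\tau_N)\to\gamma$. Then $\mathbb P(\tau_N<a\le\tau_N')\to0$ for every sequence $\tau'_N\to0$. It follows that $\mathbb P(F'\in G,\,F''\notin G)\to0$. The reverse difference also vanishes, because both events have probability tending to $\gamma$. ∎

Call a tuple of distinct variables **additive** for $F$ if
$$U(F+S)=U(F)+|S\cap B(F)|$$
for every set $S$ containing at most one literal on each of these variables, and no other literals. Let $A_n(F)$ be the fraction of non-additive $n$-tuples, and put $A(F)=\sum_{n=1}^N2^{-n}A_n(F)$.

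**Proposition 4.** *Suppose that, along a sequence of $N$, $A(F)\to0$ on events of probability bounded away from zero. Then $e\le e_{\rm RS}(\eta)$ for some fixed point $\eta$.*

*Proof.* Take $G$ from Lemma 3 with $a=A$, and put $F'=F-x$. Whp $x$ carries no unit clause.

*Adding a variable.* Say that an arm *warns* $s$ if its other variables are frozen in $F'$ and, at their frozen values, only $\sigma_x=s$ satisfies it. Let $m_s$ count these arms. Given $F'$, the counts $m_\pm$ are asymptotically independent Poisson variables with the mean $\lambda$ of Eq. (1) at $\eta=p(F')$.

Choose a fixed number of further random test variables. On $\{F'\in G\}$, the test variables and the other variables of the arms whp form an additive tuple for $F'$.

With $\sigma_x=s$ fixed, the energy of an arm is either zero or a minimum of unit clause energies. In the second case, all the literals involved are blocked exactly when the arm warns $-s$. Interchanging minima gives
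$$\min_{\sigma:\,\sigma_x=s}H_{F+S}(\sigma)=U(F')+m_{-s}+|S\cap B(F')| \tag{5}$$
for every admissible set $S$ of literals on the test variables. The same formula holds with one arm removed, and the other variables of that arm may then serve as test variables.

By Eq. (5), the test tuple is additive for $F$, and $B(F)$ and $B(F')$ agree on it. Hence $A(F)\to0$ and $p(F)-p(F')\to0$ on $\{F'\in G\}$. For continuous $g$, put $W=\mathbf 1_G\,g(p)$. Lemmas 2 and 3 give $W(F)-W(F')\to0$ in probability.

*The fixed point equation.* By Eq. (5), the literal $(x,s)$ is blocked in $F$ exactly when $m_{-s}>m_s$. Averaging over $x$ and $s$ gives
$$\mathbb E[W\,p]=\mathbb E[W\,T(p)]+o(1).$$
With $g(p)=p-T(p)$, this shows that $p-T(p)\to0$ on $G$.

*The energy.* Call an ordinary constraint $C$ **critical** if $U(F-C)<U(F)$. A critical constraint is violated by every ground state of $F-C$. Fix a ground state $\sigma$ of $F$. Every ordinary constraint that $\sigma$ violates is critical.

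Let $c_x$ count the critical arms of $x$. Let $z_x$ count those critical arms $C$ that are satisfied by $\sigma$, and whose other variables are frozen in $F-C$ and take their frozen values in $\sigma$.

No constraint is counted by $z$ at two variables. Otherwise all its variables would have their frozen values, and $\sigma$ would violate it. Therefore
$$U(F)\le\sum_x\big(c_x/K-z_x\big)+o(N). \tag{6}$$

When Eq. (5) holds, an arm is critical exactly when it warns some $s$ with $m_s\le m_{-s}$. So the conditional mean of $c_x$ is asymptotically
$$2\,\mathbb E[m_+;\,m_+\le m_-]=2\lambda T(p).$$

Next suppose that $m_+=m_-=m$ and $\sigma_x=s$. Let $C$ be an arm warning $s$. It is critical. By Eq. (5) for $F-C$, its other variables are frozen in $F-C$ at the same values as in $F'$.

If $\sigma$ made a blocked literal on one of them true, the same formula would give $H_{F-C}(\sigma)\ge U(F')+m+1>U(F)$, which is impossible. So $C$ is counted by $z_x$, and $z_x\ge m_+\mathbf 1\{m_+=m_-\}$.

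Multiply Eq. (6) by $\mathbf 1_G(F)$ and take expectations. Both counts are bounded by the Poisson number of arms, so $\mathbf 1_G(F)$ may be replaced by $\mathbf 1_G(F')$ on the right. Since $U/N$ is concentrated,
$$\gamma e\le\mathbb E[\mathbf 1_G\,\tilde e(p)]+o(1),\qquad \tilde e(\eta)=\frac{2\lambda T(\eta)}K-\mathbb E[m_+;\,m_+=m_-].$$
We have $\mathbb E\min(m_+,m_-)=2\lambda T-\mathbb E[m_+;\,m_+=m_-]$, so $\tilde e=e_{\rm RS}$ at fixed points. The fixed points form a compact set, and $p$ approaches this set on $G$. The claim follows. ∎

## IV. The random $K$-satisfiability problem

### A. The onset of long range frustration

Adding a blocked clause raises $U$ by one and keeps all old ground states, so $B$ can only shrink. Adding an allowed clause removes the ground states that violate it, so $B$ can only grow.

A literal that is frustrated with every literal of the new clause becomes blocked. Conversely, a newly blocked literal is frustrated with each allowed literal of the clause. By Jensen's inequality,
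$$\varphi^K-O(1/N)\le\mathbb E\big[(p(F_1)-p(F))^+\,\big|\,F\big]\le K\varphi. \tag{7}$$

*Proof of Theorem 1(c).* Suppose the statement fails for some $\delta>0$. For each integer $m$, put $k=m^2$ and $\theta=1/(2Kk)$. Let $\tau$ be the first $j$ with $\varphi(F_j)\ge\theta$. We can choose $N=N_m\ge m^6$ such that $\mathbb P(\tau>k)>\delta$. All limits below are along this sequence.

*Step 1: the blocked set is stable.* Let $D_j=|p(F_{j+1})-p(F_j)|$. Since $0\le p\le1$, the total variation of $p$ is at most one plus twice its total increase. By Eq. (7),
$$\sum_{j<k}\mathbb E\big[\mathbf 1\{\tau>j\}D_j+\mathbf 1\{\tau=j\}\big]\le(1+2Kk\theta)+1=3 .$$
Some block $J\le j<J+m$ contributes at most $3/m$. For this block,
$$\mathbb E\Big[\mathbf 1\{\tau\ge J\}\min\Big(1,\sum_{j=J}^{J+m-1}D_j\Big)\Big]\le\frac3m .$$

Define $a(F)=\sum_{n\ge0}2^{-n-1}\mathbb E[D_n\mid F]$. The Markov property gives
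$$\mathbb E[\mathbf 1\{\tau\ge J\}\,a(F_J)]\le3/m+2^{-m}.$$
Hence $a(F_J)\le m^{-1/2}$ with probability at least $\delta-o(1)$. By Lemma 2, the same is true of $a(F)$.

Take $G$ from Lemma 3. Since $\mathbb E[a(F_1)\mid F]\le2a(F)$, we have $\mathbf 1_G(F_1)=\mathbf 1_G(F)$ whp.

Each step changes $B$ monotonically, so the symmetric difference of $B(F_{j+1})$ and $B(F_j)$ has size $2ND_j$. Thus $B(F_n)$ and $B(F)$ differ in $o(N)$ literals on $G$, for each fixed $n$. For independent random clauses $C_1,\dots,C_n$, it follows that whp on $G$,
$$U(F+C_1+\dots+C_n)=U(F)+\#\{j:C_j\text{ is blocked in }F\}. \tag{8}$$

*Step 2: the blocked set is large.* Put $W=\mathbf 1_G\,(e-\alpha p^K)^+$. By Step 1, $W(F_1)-W(F)\to0$. The energy is at most the number of critical clauses. The Mecke formula for the Poisson process of clauses therefore gives
$$\frac1N\mathbb E[WU]\le\alpha\,\mathbb E\big[W(F+C_1)\mathbf 1\{C_1\text{ is blocked in }F\}\big]=\alpha\,\mathbb E[Wp^K]+o(1).$$
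Concentration of $U$ yields $\mathbb E[W(e-\alpha p^K)]\le o(1)$, that is, $\mathbb EW^2\to0$. Since $e>0$, whp on $G$ we have $p\ge p_0:=(e/2\alpha)^{1/K}$.

*Step 3: unit clauses are additive.* Take independent uniform literals $\ell_1,\dots,\ell_n$. Extend each $\ell_j$ to a clause $C_j$ with $K-1$ independent uniform literals from $B(F)$. On $\{p\ge p_0\}$, the law of these clauses has bounded density with respect to $n$ independent random clauses, apart from an event of probability $O(1/N)$. So Eq. (8) holds whp on $G$, for these clauses and for each subcollection.

The clause $C_j$ is blocked exactly when $\ell_j$ is, and its energy is at most that of the unit clause $\ell_j$. Hence
$$U(F+\ell_1+\dots+\ell_n)\ge U(F)+\#\{j:\ell_j\in B(F)\}.$$
Now apply Eq. (8) to the clauses whose $\ell_j$ is allowed. Some ground state of $F$ satisfies all of them. The added literals are false in that state, so it makes all these $\ell_j$ true. This proves the reverse inequality.

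A union bound over subsets and signs gives $A_n(F)\to0$ on $G$ for each $n$, and so $A(F)\to0$ on $G$. Proposition 4 now contradicts Theorem 2. ∎

*Proof of Theorem 1(b).* Apply part (c) with $\delta=\frac12$. By Lemma 2,
$$\liminf\mathbb E\varphi\ge\frac{\theta}{2(k+1)} .$$
By Eq. (7) and Lemma 2,
$$(\mathbb E\varphi)^K-o(1)\le\mathbb E|p(F_1)-p(F)|\le2\sqrt{\operatorname{Var}p}+o(1).\qquad∎$$

*Proof of Theorem 1(a).* Take two random clauses. By two applications of Jensen's inequality, all $K^2$ pairs formed by one literal from each are frustrated with conditional probability at least $\varphi^{K^2}-O(1/N)$. If this happens, $F_2$ is unsatisfiable. But $F_2$ is satisfiable whp, by Lemma 2. Hence $\mathbb E\varphi^{K^2}\to0$. ∎

### B. The critical exponent of random $2$-satisfiability

We now prove Theorem 3. Let $K=2$ and $\alpha=1+\varepsilon$. Constants in $O(\cdot)$ do not depend on $\varepsilon$ or $N$. Terms that vanish as $N\to\infty$ at fixed $\varepsilon$ are omitted in this subsection.

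*Loose and tight literals.* The clause $\ell\vee\ell'$ gives the implications $\bar\ell\to\ell'$ and $\bar\ell'\to\ell$. The closure of a literal is the set of literals reachable from it. Call the literal **loose** if its closure has at most $\ln N$ elements and contains neither a directed cycle nor a complementary pair. Otherwise call it **tight**.

The standard exploration by a $\mathrm{Poi}(\alpha)$ branching process shows that the fraction of tight literals tends in probability to the positive root $\rho$ of $\rho=1-e^{-\alpha\rho}$. This root satisfies $\rho<2\varepsilon$ and $\rho=2\varepsilon+O(\varepsilon^2)$.

Making a loose closure true violates no previously satisfied clause. Among boundedly many random literals, the closure of a loose one whp shares no variable with the other literals or the other loose closures. So an added clause with a loose literal may be discarded in all the minimizations below. In particular,
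$$p\le\rho,\qquad\varphi\le\rho^2,\qquad R_\theta\le\rho,\qquad \varphi\le\rho(\theta+R_\theta).$$
These inequalities give the upper bounds of Theorem 3. They also reduce the lower bounds to showing that $f:=\mathbb E\varphi$ is at least a constant times $\varepsilon^2$.

*Shared excitations.* Call two blocked literals **linked** if both are true in some configuration of energy $U+1$. Let $\psi\le p^2$ be the fraction of ordered pairs of literals that are linked. Put $\Delta=p(F_1)-p(F)$.

For a random clause to block a random test literal, one of its literals must be frustrated with the test literal and the other must be tight. Hence $\mathbb E\Delta^+\le2\rho f$.

A blocked clause releases every literal linked to its first literal, so $\mathbb E\Delta^-\ge\mathbb E[p\psi]\ge\mathbb E\psi^{3/2}$. By Lemma 2, $\mathbb E\Delta=0$. Therefore
$$\mathbb E|\Delta|\le4\rho f,\qquad\mathbb E\psi\le(2\rho f)^{2/3}. \tag{9}$$

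*Two sum rules.* Let $F'=F-x$. Each arm consists of a literal of $x$ and one other literal, and we describe an arm as tight or blocked according to that other literal in $F'$. The numbers of tight arms containing $x$ and containing $\bar x$ are independent $\mathrm{Poi}(\alpha\rho)$ variables.

With at most two tight arms, the literal $x$ is blocked in $F$ in exactly the following cases. The listed probabilities omit a common factor $e^{-2\alpha\rho}$, and $p,\varphi$ refer to $F'$.

- There is one tight arm, which contains $\bar x$ and is blocked. The probability is $\alpha p$.
- There are two, both containing $\bar x$, and their other literals are not true together in any ground state of $F'$. The probability is $\frac{\alpha^2}2(2p\rho-p^2+\varphi)$.
- There is one of each sign, and only the arm containing $\bar x$ is blocked. The probability is $\alpha^2p(\rho-p)$.

Three or more tight arms have probability $O(\varepsilon^3)$. The total is
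$$p+\varepsilon p-\tfrac32p^2+\tfrac12\varphi+O(\varepsilon^3).$$
Its mean equals $\mathbb Ep$, so
$$3\,\mathbb Ep^2=2\varepsilon\,\mathbb Ep+f+O(\varepsilon^3). \tag{10}$$

Now repeat the computation with the weight $p(F)$. If all tight arms have the same sign, then $p(F)=p(F')$. If there is one of each sign, minimizing over $\sigma_x$ merges them into a single clause. So by Eq. (9), replacing the weight by $p(F')$ costs $O(\varepsilon f+\varepsilon^4)$. We obtain
$$3\,\mathbb Ep^3=2\varepsilon\,\mathbb Ep^2+O(\varepsilon f+\varepsilon^4). \tag{11}$$

*Choice of a ground state.* The *core* is what remains after repeatedly deleting clauses that contain a literal whose negation does not occur. Every ground state of the core extends to a ground state of $F$ that satisfies all deleted clauses. Critical clauses therefore lie in the core. Every literal of the core implies another such literal, so none is loose.

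Variables of core degree two lie on isolated implication cycles, or on chains $\ell_0\to\dots\to\ell_k$ whose ends have core degree at least three. Make all literals of each such cycle true. Give the interior literals of each chain the truth value of $\ell_0$. This does not raise the energy.

We obtain a ground state $\sigma$ in which every critical clause with two true literals contains a variable of core degree at least three. Apart from $o(N)$ exceptions, such variables have at least three tight arms.

*The energy.* Let $Y$ count the critical clauses with two true literals. Let $X_x$ count the critical arms in which the literal of $x$ is true. Then
$$U=\#\{\text{critical clauses}\}-\sum_xX_x+Y .$$
By the Mecke formula, the first term has mean $\alpha N\,\mathbb Ep^2$.

Suppose $x$ has two or three tight arms, exactly two of which are blocked, and these two have opposite signs. Then both are critical, so $X_x\ge1$. Adding the probabilities of these cases gives
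$$\mathbb EX_x\ge e^{-2\alpha\rho}\,\mathbb E\big[\alpha^2p^2+2\alpha^3p^2(\rho-p)\big]=\mathbb E[p^2(1+2\varepsilon-2p)]+O(\varepsilon^4).$$

Variables with at least four tight arms contribute $O(\varepsilon^4)$ to $\mathbb EY/N$. If all tight arms have the same sign, none is critical. Up to symmetry, it remains to consider three tight arms $x\vee\ell_1$, $x\vee\ell_2$ and $\bar x\vee\ell_3$.

Suppose one of these is critical and $\ell_1,\ell_2$ are not frustrated in $F'$. Then $U(F)=U(F')+1$, the literal $\ell_3$ is blocked, and so is at least one of $\ell_1,\ell_2$. Moreover, every critical arm is blocked.

If a critical arm has two true literals in $\sigma$, then $H_{F'}(\sigma)=U(F')+1$, and $\sigma$ satisfies all the arms. In particular $\sigma$ makes the other literal true in each arm of the opposite sign, and one of these literals is blocked. So two of $\ell_1,\ell_2,\ell_3$ are linked.

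Thus every contribution of three tight arms requires a frustrated or a linked pair, and
$$\mathbb EY/N=O(\varepsilon f+\varepsilon\,\mathbb E\psi+\varepsilon^4).$$
Combining these estimates gives
$$\mathbb EU/N\le\mathbb E[2p^3-\varepsilon p^2]+O(\varepsilon f+\varepsilon\,\mathbb E\psi+\varepsilon^4).$$

By Eq. (11), the main term equals $\frac\varepsilon3\mathbb Ep^2$ up to the same error. Equation (10) and the inequality $2\varepsilon p\le\frac32p^2+\frac23\varepsilon^2$ give $\mathbb Ep^2\le\frac49\varepsilon^2+O(f+\varepsilon^3)$. With Eq. (9), we conclude that
$$e\le\tfrac4{27}\varepsilon^3+O\big(\varepsilon f+\varepsilon^{5/3}f^{2/3}+\varepsilon^4\big). \tag{12}$$

*A strictly larger lower bound.* In Lemma 1 take $w=\varepsilon$ and $\zeta=\frac23$. In the first term of $\Psi$, keep only $(d_+,d_-)=(1,1),(2,1),(1,2)$, since the other contributions are nonnegative. Put
$$z=1-e^{-y},\qquad L_1=-\ln(1-\tfrac49z),\qquad L_2=-\ln(1-\tfrac{16}{27}z).$$
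Then
$$y\,e\ge e^{-2\alpha\varepsilon}\big(\alpha^2\varepsilon^2L_1+\alpha^3\varepsilon^3L_2\big)-\alpha\varepsilon^2L_1=(L_2-L_1)\varepsilon^3+O(\varepsilon^4).$$
Since $-\ln(1-az)=ay-\frac12a(1-a)y^2+O(y^3)$, we have
$$\frac{L_2-L_1}y=\frac4{27}+\frac{2y}{729}+O(y^2).$$
Fix a small $y>0$. Then $e\ge\kappa\varepsilon^3-O(\varepsilon^4)$ with $\kappa>\frac4{27}$. Comparison with Eq. (12) shows that $f/\varepsilon^2$ is bounded away from zero. This proves Theorem 3. ∎

## V. The $\pm J$ Viana–Bray spin glass model

We now prove Theorem 4. For $c<1$, the four endpoints of two random bonds whp lie in different components. Flipping components then gives a ground state that satisfies both bonds. Hence $\mathbb E\varphi\to0$.

Let $c>1$, and suppose that the conclusion of Theorem 1(c) fails. Let $b(F)$ be the fraction of all possible bonds that are blocked. The set of blocked bonds changes monotonically at each step, and
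$$\mathbb E[(b(F_1)-b(F))^+\mid F]=\varphi(F).$$
Steps 1 and 2 of Sec. IV A therefore apply, with $b$ in place of $p$ and $cb/2$ in place of $\alpha p^K$. They give events $G$ of probability bounded away from zero on which, whp, $b\ge e/c>0$ and Eq. (8) holds for random bonds.

Group the vertices into classes, with $i$ and $j$ in the same class when $\sigma_i\sigma_j$ is constant over the ground states. The largest class $\Lambda$ has at least $2bN$ vertices. Fix a ground state $\sigma^*$. A literal $(j,s)$ has type $\pm$ if $j\in\Lambda$ and $s=\pm\sigma^*_j$.

Take $n$ independent uniform literals, of which $n_\pm$ have type $\pm$. We claim that, whp on $G$,
$$U(F+\ell_1+\dots+\ell_n)=U(F)+\min(n_+,n_-). \tag{13}$$
By symmetry, assume $n_-\le n_+$.

*Upper bound.* For each literal $(j,s)$ with $j\notin\Lambda$, choose an independent uniform $o\in\Lambda$ and form the bond $(j,o,s\sigma^*_o)$. This bond is allowed, because $j$ and $o$ lie in different classes. The law of these bonds has bounded density with respect to independent random bonds.

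By Eq. (8), some ground state satisfies all of them. Flip it globally, if necessary, so that it agrees with $\sigma^*$ on $\Lambda$. It then violates only the $n_-$ literals of type $-$.

*Lower bound.* Pair each literal $(j,s)$ of type $-$ with a different literal $(j',s')$ of type $+$. The bond $(j,j',ss')$ is blocked, and its energy is at most the sum of the two unit clause energies.

There are finitely many possible pairings, and each fixed pairing yields independent random bonds. So Eq. (8) shows that the cost is at least $n_-$. This proves Eq. (13).

Choose $L=L_N\to\infty$ slowly enough that $L=o(N)$ and Eq. (13) holds whp on $G$ simultaneously for all $n\le2L$. Let $F^*=F+\ell_1+\dots+\ell_L$. Since $|\Lambda|/N$ is bounded below, the imbalance $|n_+-n_-|$ among these $L$ literals tends to infinity in probability.

By Eq. (13), any fixed number of further random literals whp raises $U(F^*)$ by exactly the number of them that have the minority type. For a single literal, this identifies $B(F^*)$ with the minority type, up to $o(N)$ literals. For several literals it then gives $A(F^*)\to0$ on $G$.

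Proposition 4, applied to $F^*$, contradicts Theorem 2. So the conclusion of Theorem 1(c) holds. The bound $\liminf\mathbb E\varphi>0$ follows from Lemma 2, as before. ∎

## VI. Conclusion and discussion

For every $K\ge2$, the ground states of random $K$-SAT become long range frustrated exactly at the satisfiability threshold. For $K=3$ this establishes, for the full set of ground states, the onset at $\alpha_c(3)$ conjectured in Ref. [1]. For $K=2$ and for the Viana–Bray model, it removes the predicted non-frustrated phase between $1$ and $4.4588$. In that range the RS energy is not exact. For $2$-SAT, frustration grows linearly from $\alpha=1$, and the fraction of frozen variables has no deterministic limit at any larger density.

Our order parameter is defined on all ground states together. The theorems therefore do not decide whether frustration persists inside a single state of a replica symmetry breaking solution, which is the question studied in Ref. [4]. We also make no claim at $\alpha=\alpha_c(K)$ itself or at positive temperature. The limiting law of $\varphi$, and its rate of growth above the threshold for $K\ge3$, are not determined here.
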